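# The Hájek representation of serial center-outward rank statistics: a short proof by exchangeability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hallin, La Vecchia, and Liu base their distribution-free tests for vector autoregressive (VAR) models on a Hájek representation of serial center-outward rank statistics. We derive this representation from one elementary fact: in an exchangeable array, the average over the pairs at a given lag is close to the average over all pairs. The proof uses no order statistic and no conditioning, and it gives a finite-sample bound that is uniform in the lag. It also shows that the root-$n$ form of the representation holds if and only if an explicit linear term vanishes, as it does for centered scores. Under local alternatives, we obtain convergence in probability for all scores and in mean square for bounded ones. Counterexamples show that these restrictions cannot be dropped.

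## 1. Introduction

The ranks of a sample are dependent, so limit theorems do not apply directly to rank statistics. Hájek's remedy is to replace each rank with its population counterpart and to show that the error is negligible in mean square (Hájek, 1961; Hájek and Šidák, 1967). Hallin, Ingenbleek, and Puri (1985) carried this over to serial statistics, whose summands involve several ranks at once.

The center-outward ranks and signs of Chernozhukov et al. (2017) and Hallin et al. (2021) make the same approach possible in $\mathbb R^d$. Representations are available for linear statistics (Hallin, Hlubinka, and Hudecová, 2020), for measures of dependence (Shi et al., 2020), and for serial statistics with spherical scores (Hallin, La Vecchia, and Liu, 2022). The result for general serial scores is the main theorem of Hallin, La Vecchia, and Liu (2020), henceforth HLL. It consists of their Proposition 3.1, Lemma 3.1, and Proposition 3.2. All references are to the arXiv text of November 2020, which we have not compared with the journal version.

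The difficulty in HLL's proof is the covariance of two summands with no time index in common. They bound it with two combinatorial lemmas, a conditioning on a multivariate order statistic, the independence of that statistic and the ranks, and a fourfold sum. Exact scores then require a separate argument based on Egorov's theorem.

That covariance never has to be estimated. If the lagged average of the errors is compared with their average over *all* pairs, it enters the squared difference with coefficient $1-2+1=0$. Moreover, the average of the rank scores over all pairs is a constant, because the ranks merely rearrange a fixed grid. These two remarks prove the representation. Exact scores take one more line, since conditional expectations are best predictors.

The ingredients are classical. Counting overlapping pairs goes back to Hoeffding (1948) and also appears in HLL's Lemma B1. The comparison of incomplete and complete U-statistics is that of Blom (1976). A U-statistic correction already occurs in the representation of Hallin, Ingenbleek, and Puri (1985), and the best-predictor argument belongs to the Hájek–Šidák theory. What we add is the direct comparison of the two averages for the dependent array of errors, which makes the conditioning unnecessary.

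Two of HLL's assertions are false in the generality in which they are printed. We prove them in corrected form, and prove the others as stated.

- Parts (i) and (ii) of their Proposition 3.2 need a centering condition, which we show to be necessary and sufficient. The scores used in their tests satisfy it.
- Their Proposition 3.1 can fail *in mean square under local alternatives* when the rank scores are unbounded. HLL deduce this part from local asymptotic normality, which only transfers convergence in probability. We give the missing argument for bounded scores. Under HLL's assumptions, these include both approximate and exact scores.

Section 2 fixes the setting and Section 3 states the results. Appendix A contains the whole proof under the null hypothesis. Appendix B treats local alternatives, and Appendix C gives the counterexamples.

## 2. Methodological background

### 2.1 Notation and general setting

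We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, matrices being identified with their vectorizations. For a random $Y$, put $\|Y\|_2:=(\mathrm E\|Y\|^2)^{1/2}$.

The observations follow the $d$-dimensional VAR model
$$A_\theta(L)X_t:=X_t-\sum_{j=1}^{p}A_jX_{t-j}=\epsilon_t,\qquad t=1,\dots,n,$$
where $\theta:=(A_1,\dots,A_p)$ and the $\epsilon_t$ are i.i.d. with density $f$. As in HLL, initial values are set to zero. Fix $\theta_0$ such that $\det A_{\theta_0}(z)\ne0$ for $|z|\le1$, and define the residuals $Z_t:=A_{\theta_0}(L)X_t$.

Let $\mathcal F_d$ be the class of densities that are bounded away from zero and infinity on every ball. Denote by $\mathrm P_0$ and $\mathrm E_0$ probability and expectation under $\theta_0$ and $f\in\mathcal F_d$. Under $\mathrm P_0$, the residuals are i.i.d. with density $f$.

### 2.2 Local alternatives

Denote by $\mathrm P_1$ and $\mathrm E_1$ probability and expectation under $\theta_0+n^{-1/2}\tau$, where $\tau=(\tau_1,\dots,\tau_p)$ is fixed. Statements about $\mathrm P_1$ require the following assumption, which HLL's class $\mathcal F_d^*$ satisfies.

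**Assumption 1.**

(i) $f\in\mathcal F_d$ has mean zero and finite second moments.

(ii) $f^{1/2}$ is differentiable in mean square, with square-integrable gradient $Df^{1/2}$.

(iii) $\varphi:=-2Df^{1/2}/f^{1/2}$ is Lipschitz on each cell of a finite measurable partition of $\mathbb R^d$.

### 2.3 Center-outward ranks and signs

Let $\mathrm U_d$ be the distribution on the open unit ball $\mathbb S_d$ under which the radius and the direction are independent and uniform. The *center-outward distribution function* $F_\pm$ is the a.e. unique gradient of a convex function that pushes $f$ forward to $\mathrm U_d$ (McCann, 1995). Put $U_t:=F_\pm(Z_t)$. Under $\mathrm P_0$, the $U_t$ are i.i.d. with distribution $\mathrm U_d$.

Let $g_1,\dots,g_n$ be the usual center-outward grid, listed with multiplicities. Its empirical distribution converges weakly to $\mathrm U_d$. Let $(V_1,\dots,V_n)$ be the arrangement of the grid that minimizes $\sum_t\|Z_t-V_t\|^2$. Thus $V_t=F^{(n)}_\pm(Z_t)$, and its modulus and direction determine the center-outward *rank* and *sign* of $Z_t$.

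Two distinct arrangements have equal cost only on a hyperplane of $\mathbb R^{nd}$. The minimizer is therefore a.s. unique, and permuting the $Z_t$ permutes the $V_t$ in the same way. Hence
$$(U_1,V_1),\dots,(U_n,V_n)\ \text{ are exchangeable under }\mathrm P_0. \tag{2.1}$$

Like HLL, we use the Glivenko–Cantelli theorem of Hallin et al. (2021): if $Z_1,Z_2,\dots$ are i.i.d. with density in $\mathcal F_d$, then
$$\max_{t\le n}\|V_t-U_t\|\to0\quad\text{a.s.} \tag{2.2}$$
This result provides no rate, and it is needed only for Lemma 3.1.

## 3. Hájek representation of serial center-outward rank statistics

### 3.1 Representation under the null hypothesis

Let $J_1,J_2:\mathbb S_d\to\mathbb R^d$ be square-integrable with respect to $\mathrm U_d$. Let $a$ be a function from $\mathbb S_d\times\mathbb S_d$ to the $d\times d$ matrices, possibly depending on $n$. For $1\le i\le n-1$, define
$$\widetilde\Gamma_i:=\frac1{n-i}\sum_{t=i+1}^n a(V_t,V_{t-i}),\qquad \Gamma_i:=\frac1{n-i}\sum_{t=i+1}^n J_1(U_t)J_2'(U_{t-i}).$$
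Their means under $\mathrm P_0$ are $m^{(n)}:=\mathrm E_0\,a(V_2,V_1)$ and $m:=\mu_1\mu_2'$, where $\mu_\ell:=\int J_\ell\,d\mathrm U_d$. The quantity to be controlled is
$$R_i:=\widetilde\Gamma_i-m^{(n)}-\Gamma_i+m .$$
HLL's condition (3.3) on $a$ is that $\delta_n\to0$, where
$$\delta_n^2:=\mathrm E_0\big\|a(V_2,V_1)-J_1(U_2)J_2'(U_1)\big\|^2 .$$
Finally, put $K_\ell:=J_\ell-\mu_\ell$, $\sigma_\ell^2:=\int\|K_\ell\|^2d\mathrm U_d$, and
$$\psi:=K_1\mu_2'+\mu_1K_2',\qquad \bar\psi:=\frac1n\sum_{t=1}^n\psi(U_t).$$
If both scores are centered, then $\psi=0$.

**Proposition 3.1.** *Under $\mathrm P_0$, for all $n\ge4$ and $1\le i\le n-1$,*
$$(n-i)^{1/2}\,\|R_i+\bar\psi\|_2\ \le\ 6\,\delta_n+(2/n)^{1/2}\sigma_1\sigma_2. \tag{3.1}$$
*In particular, if $\delta_n\to0$, then for every fixed $i$,*
$$(n-i)\,\mathrm E_0\|R_i\|^2\to\int\|\psi\|^2\,d\mathrm U_d. \tag{3.2}$$

See Appendix A for the proof.

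HLL's Proposition 3.1 asserts that $\mathrm E_0\|R_i\|^2=o((n-i)^{-1/2})$. By (3.2), the order is in fact always $O(n^{-1})$. It is $o(n^{-1})$, the rate needed for testing, if and only if $\psi=0$ a.e. This is the case for the sign, Spearman, and van der Waerden scores, which are odd. It is also the case for the optimal scores $\varphi\circ F_\pm^{-1}$ and $F_\pm^{-1}$, which are centered.

Two choices of $a$ are standard: the *approximate scores* and the *exact scores*,
$$a_{\rm a}(v,w):=J_1(v)J_2'(w),\qquad a_{\rm e}(v,w):=\mathrm E_0\big[J_1(U_2)J_2'(U_1)\,\big|\,V_2=v,\ V_1=w\big].$$

**Assumption 2.** For $\ell=1,2$, the score $J_\ell$ is $\mathrm U_d$-a.e. continuous, and
$$\frac1n\sum_{k=1}^n\|J_\ell(g_k)\|^2\to\int\|J_\ell\|^2d\mathrm U_d<\infty .$$

This is weaker than HLL's Assumption 2, which requires the convergence along *every* sequence of $n$-tuples whose empirical distributions tend to $\mathrm U_d$. Their version forces $J_\ell$ to be bounded, since otherwise one point of the $n$-tuple could be moved to a place where $\|J_\ell\|\ge n$. Ours also admits unbounded scores, such as van der Waerden's.

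**Lemma 3.1.** *Under Assumption 2, $\delta_n\to0$ for both $a_{\rm a}$ and $a_{\rm e}$.*

See Appendix A for the proof.

### 3.2 Representation under local alternatives

**Proposition 3.2.** *Let Assumption 1 hold, let $\delta_n\to0$, and fix $i$.*

*(i) $(n-i)^{1/2}(R_i+\bar\psi)\to0$ in $\mathrm P_1$-probability.*

*(ii) If $J_1$, $J_2$, and $a$ are bounded, uniformly in $n$, then*
$$(n-i)\,\mathrm E_1\|R_i+\bar\psi\|^2\to0,\qquad \mathrm E_1\|R_i\|^2=o\big((n-i)^{-1/2}\big),$$
*and $\mathrm E_1\|a(V_2,V_1)-J_1(U_2)J_2'(U_1)\|^2\to0$.*

See Appendix B for the proof.

If $J_1$ and $J_2$ are bounded, so are $a_{\rm a}$ and $a_{\rm e}$. The last assertion of (ii) and Lemma 3.1 thus give HLL's Lemma 3.1 in full.

Write $R_{i;\rm a}$ and $R_{i;\rm e}$ for $R_i$ computed with $a_{\rm a}$ and $a_{\rm e}$. The term $\bar\psi$ is the same for both. The preceding results therefore yield the following form of HLL's Proposition 3.2.

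**Corollary 3.1.** *Let Assumption 2 hold and fix $i$. Then $(n-i)^{1/2}(R_{i;\rm a}-R_{i;\rm e})$ tends to zero*

*(a) in mean square under $\mathrm P_0$;*

*(b) in probability under $\mathrm P_1$, if Assumption 1 holds;*

*(c) in mean square under $\mathrm P_1$, if moreover $J_1$ and $J_2$ are bounded, as they are under HLL's Assumption 2.*

*If $\psi=0$ a.e., the same three statements hold for $(n-i)^{1/2}R_{i;\rm a}$ and $(n-i)^{1/2}R_{i;\rm e}$. If not, (a) fails for both.*

## 4. Conclusion

Under the null hypothesis, the representation rests on two properties of center-outward ranks and signs: they are exchangeable jointly with their population counterparts, and they rearrange a fixed grid. Measure transportation is needed only to check that $\delta_n\to0$. Since the right-hand side of (3.1) does not depend on $i$, Minkowski's inequality extends the representation to sums over all lags with absolutely summable weights. The rank-based central sequences of HLL are of this form.

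## Appendix A: Proofs of Proposition 3.1 and Lemma 3.1

Throughout this appendix, expectations are taken under $\mathrm P_0$. Consider the set of all ordered pairs and the set of pairs at lag $i$,
$$\mathcal A:=\{(t,s):1\le t\ne s\le n\},\qquad \mathcal L:=\{(t,t-i):i<t\le n\}.$$
For an array $(\xi_e)_{e\in\mathcal A}$, write $\bar\xi_{\mathcal A}$ and $\bar\xi_{\mathcal L}$ for its averages over these two sets.

**Lemma A1.** *Let $n\ge4$. Let $(\xi_{ts})$ be an array of random vectors whose law is invariant under permutations of $\{1,\dots,n\}$, with $\delta:=\|\xi_{21}\|_2<\infty$. Then*
$$\mathrm E\|\bar\xi_{\mathcal L}-\bar\xi_{\mathcal A}\|^2\le \frac{32\,\delta^2}{n-i}.$$

*Proof.* Put $c:=\mathrm E\langle\xi_{21},\xi_{43}\rangle$. By invariance, $\mathrm E\langle\xi_e,\xi_{e'}\rangle-c$ vanishes when $e$ and $e'$ share no index. Otherwise it is at most $2\delta^2$ in absolute value, by Cauchy–Schwarz.

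A given index occurs in a fraction at most $2/(n-i)$ of the pairs in $\mathcal L$, and in a fraction $2/n$ of the pairs in $\mathcal A$. A given $e$ thus shares an index with a fraction at most $4/(n-i)$ of either set. Hence each of
$$\mathrm E\langle\bar\xi_{\mathcal L},\bar\xi_{\mathcal L}\rangle,\qquad \mathrm E\langle\bar\xi_{\mathcal L},\bar\xi_{\mathcal A}\rangle,\qquad \mathrm E\langle\bar\xi_{\mathcal A},\bar\xi_{\mathcal A}\rangle$$
is within $8\delta^2/(n-i)$ of $c$. Expanding the square combines them with coefficients $1,-2,1$, and $c$ cancels. ∎

**Proof of Proposition 3.1.** By (2.1), Lemma A1 applies with $\delta=\delta_n$ to
$$\xi_{ts}:=a(V_t,V_s)-J_1(U_t)J_2'(U_s),$$
for which $\bar\xi_{\mathcal L}=\widetilde\Gamma_i-\Gamma_i$.

Since $(V_1,\dots,V_n)$ is an arrangement of the grid, the average of $a(V_t,V_s)$ over $\mathcal A$ is not random. It therefore equals its expectation $m^{(n)}$. Writing $J_\ell=\mu_\ell+K_\ell$ shows that the average of $J_1(U_t)J_2'(U_s)$ over $\mathcal A$ is $m+\bar\psi+B$, where
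$$B:=\frac1{n(n-1)}\sum_{t\ne s}K_1(U_t)K_2'(U_s).$$
Consequently,
$$R_i+\bar\psi=(\bar\xi_{\mathcal L}-\bar\xi_{\mathcal A})-B .$$

The $K_\ell$ are centered and the $U_t$ are independent. So the $(t,s)$ summand of $B$ has second moment $\sigma_1^2\sigma_2^2$ and is orthogonal to every other summand, except possibly the $(s,t)$ one. Thus $\mathrm E\|B\|^2\le2\sigma_1^2\sigma_2^2/[n(n-1)]$, and (3.1) follows from the triangle inequality. Finally, (3.2) follows from (3.1) and $n\,\mathrm E\|\bar\psi\|^2=\int\|\psi\|^2d\mathrm U_d$. ∎

**Proof of Lemma 3.1.** Put $Y_n:=J_1(V_2)J_2'(V_1)$ and $Y:=J_1(U_2)J_2'(U_1)$. By (2.2) and a.e. continuity, $Y_n\to Y$ a.s. By (2.1) and Assumption 2,
$$\mathrm E\|Y_n\|^2=\frac1{n(n-1)}\sum_{k\ne l}\|J_1(g_k)\|^2\|J_2(g_l)\|^2\le\frac n{n-1}\prod_{\ell=1}^2\Big(\frac1n\sum_{k}\|J_\ell(g_k)\|^2\Big)\to\mathrm E\|Y\|^2 .$$
Fatou's lemma, applied to $2\|Y_n\|^2+2\|Y\|^2-\|Y_n-Y\|^2\ge0$ as in F. Riesz's classical argument, gives $\|Y_n-Y\|_2\to0$. This settles $a_{\rm a}$.

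The exact score is the best mean-square approximation of $Y$ by a function of $(V_2,V_1)$. Its error is therefore at most $\|Y_n-Y\|_2$. ∎

## Appendix B: Proof of Proposition 3.2

Part (i) requires only the contiguity of $\mathrm P_1$ to $\mathrm P_0$, which HLL obtain from local asymptotic normality (Garel and Hallin, 1995). Part (ii) requires the stronger property below, which also implies contiguity. Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$. Put $\Lambda_n:=d\mathrm P_1/d\mathrm P_0$.

**Lemma B1.** *Under Assumption 1, the sequence $\log^+\Lambda_n$ is uniformly integrable under $\mathrm P_1$.*

*Proof.* Under $\mathrm P_1$ we have $Z_t=\epsilon_t+h_t$, where $h_t:=n^{-1/2}\sum_j\tau_jX_{t-j}$ depends only on the past. Hence
$$\log\Lambda_n=\sum_{t=1}^n\lambda(\epsilon_t,h_t),\qquad \lambda(z,h):=\log f(z)-\log f(z+h).$$

For some $\rho<1$, the matrix $A_\theta(z)^{-1}$ is bounded uniformly over $|z|\le1/\rho$ and $\theta$ near $\theta_0$. By Cauchy's estimates, its $u$th Taylor coefficient has norm at most $C\rho^u$. Extending the innovations to all $t\in\mathbb Z$, we get $\|h_t\|\le Cn^{-1/2}W_t$, where $W_t:=\sum_{u\ge1}\rho^u\|\epsilon_{t-u}\|$ is square-integrable and independent of $\epsilon_t$. Therefore
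$$H_n:=\sum_t\|h_t\|^2(1+\|\epsilon_t\|)^2\le\frac Cn\sum_tW_t^2(1+\|\epsilon_t\|)^2 .$$
The right-hand side is an average of identically distributed integrable variables, so $H_n$ is uniformly integrable.

By Assumption 1(i)–(ii), $\log f$ has weak gradient $-\varphi$. By (iii), $\|\varphi(z)\|\le C(1+\|z\|)$. Taking the continuous version of $f$, we obtain $|\lambda(z,h)|\le C(w+w^2)$ with $w:=\|h\|(1+\|z\|)$. Considering $w\le1$ and $w>1$ separately gives
$$\omega(z,h):=\min\{|\lambda(z,h)|,\lambda(z,h)^2\}\le C\|h\|^2(1+\|z\|)^2. \tag{B1}$$

The divergence $k(h):=\mathrm E\lambda(\epsilon_1,h)$ is nonnegative by Jensen's inequality. Using $|x-y|\le(x+y)\min\{1,|\log(x/y)|\}$ for $x,y>0$, we find
$$k(h)\le k(h)+k(-h)=\int[f(z)-f(z+h)]\,\lambda(z,h)\,dz\le \mathrm E\omega(\epsilon_1,h)+\mathrm E\omega(\epsilon_1,-h)\le C\|h\|^2 .$$

Now truncate: $\lambda^*:=\lambda\,\mathbf 1[|\lambda|\le1]$ satisfies $(\lambda^*)^2\le\omega$ and $|\lambda-\lambda^*|\le\omega$. In particular, $k^*(h):=\mathrm E\lambda^*(\epsilon_1,h)\le C\|h\|^2$. The variable
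$$M_n:=\sum_t\big[\lambda^*(\epsilon_t,h_t)-k^*(h_t)\big]$$
is a sum of martingale differences. By (B1),
$$\mathrm E_1M_n^2\le C\,\mathrm E_1H_n=O(1)\qquad\text{and}\qquad \log\Lambda_n\le M_n+CH_n .$$
Both terms of the last bound are uniformly integrable. ∎

**Proof of Proposition 3.2.** For any event $S$ and any $x>0$, we have $\mathrm P_1(S)\le x\mathrm P_0(S)+\mathrm P_1(\Lambda_n>x)$. By Lemma B1, convergence to zero in $\mathrm P_0$-probability thus implies convergence to zero in $\mathrm P_1$-probability. This gives (i) by Proposition 3.1. It also gives the last assertion of (ii), by bounded convergence.

For the other two assertions, let $T_n$ be either $(n-i)^{1/2}(R_i+\bar\psi)$ or $(n-i)^{1/4}R_i$. By Proposition 3.1, $T_n\to0$ in probability under $\mathrm P_0$, and hence under $\mathrm P_1$.

We use the bounded differences inequality (Maurey, 1979; McDiarmid, 1989). Let $G$ be a real function of $n$ independent variables, or of a uniform permutation of $n$ objects. If changing one variable, respectively transposing two objects, changes $G$ by at most $b$, then
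$$\mathrm P(|G-\mathrm EG|\ge x)\le2\exp\{-x^2/(2nb^2)\}.$$

Under $\mathrm P_0$, the $U_t$ are independent and, by (2.1), the $V_t$ form a uniformly permuted grid. The scores being bounded, the inequality applies with $b=C/n$ to each entry of $\widetilde\Gamma_i$, $\Gamma_i$, and $\bar\psi$. Hence $\sup_n\mathrm E_0\exp(2\kappa\|T_n\|^2)<\infty$ for some $\kappa>0$.

As in the usual proof of entropy inequalities, split according to whether $\Lambda_n\ge\exp(\kappa\|T_n\|^2)$ or not:
$$\mathrm E_1\|T_n\|^2\le\mathrm E_1\min\big\{\|T_n\|^2,\ \kappa^{-1}\log^+\Lambda_n\big\}+\mathrm E_0\big[\|T_n\|^2e^{\kappa\|T_n\|^2}\big].$$
Both integrands tend to zero in probability. The first is uniformly integrable by Lemma B1, and the second because it is bounded in $L^{3/2}(\mathrm P_0)$. Hence $\mathrm E_1\|T_n\|^2\to0$. ∎

## Appendix C: Counterexamples

Take $d=p=i=1$, $\theta_0=0$, and $\tau=1$. Under $\mathrm P_1$, then, $Z_t=n^{-1/2}Z_{t-1}+\epsilon_t$. The grid consists of the points $\pm r/(N+1)$ for $1\le r\le N:=\lfloor n/2\rfloor$, together with the origin if $n$ is odd. The $V_t$ are in the same order as the $Z_t$.

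**Example 1 (uncentered scores).** Let $J_1(u)=u$ and $J_2=1$, with approximate scores. HLL's assumptions hold, and $m=m^{(n)}=0$. Since the grid sums to zero, $\widetilde\Gamma_1=-V_1/(n-1)$. On the other hand, $\Gamma_1$ has variance $1/[3(n-1)]$ under $\mathrm P_0$. So $(n-1)\mathrm E_0R_1^2\to1/3$, in agreement with (3.2) and contrary to HLL's Proposition 3.2(i). The discrepancy comes from their evaluation of $D_{31}^{(n)}$, which omits the terms in which two pairs share exactly one index.

**Example 2 (unbounded $a$).** Let $J_1=J_2=0$ and $n_k:=2^{10^k}$ for $k\ge1$. Take $\epsilon_t=\eta_t+\zeta_t$, with independent components:

- $\eta_t$ is standard logistic;
- $\zeta_t$ takes each of the values $\pm n_k^{0.6}$ with probability $n_k^{-1.25}$, and is zero otherwise.

The variance is finite. The density inherits the bounds $|f'|\le f$ and $|f''|\le f$ from the logistic density, so $\varphi$ is bounded and Lipschitz. Thus $f$ satisfies Assumption 1 and belongs to HLL's class $\mathcal F_1^*$.

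Set $a(v,w):=n_k^{0.9}$ if $w$ and $v$ are the largest and second largest points of the grid of size $n_k$, and $a:=0$ elsewhere. That pair belongs to no smaller grid. Hence $\delta_n^2=O(n^{-0.2})$ and $m^{(n)}=O(n^{-1.1})$, and all of HLL's hypotheses hold.

For $n=n_k$, consider the event that $\zeta_t=n^{0.6}$ for one $t<n$, while all the other $|\zeta_s|$ and all the $|\eta_s|$, $s\le n$, are at most $n^{0.06}=n_{k-1}^{0.6}$. Its probability is asymptotic to $n^{-1/4}$. On this event, under $\mathrm P_1$, we have $Z_t\sim n^{0.6}$ and $Z_{t+1}\sim n^{0.1}$, and the other residuals are $O(n^{0.06})$. So $Z_t$ and $Z_{t+1}$ are the two largest residuals, and $\widetilde\Gamma_1\ge n^{-0.1}$. Therefore
$$\liminf_{k\to\infty}\,n_k^{0.45}\,\mathrm E_1R_1^2>0,$$
which rules out the rate $o(n^{-1/2})$.

**Example 3 (unbounded $J_\ell$).** Let $f$ be standard normal. Define $J_1=J_2$ by $J_\ell(F_\pm(z))=j(z):=ze^{z^2/4}/(1+z^2)$. These scores are odd, continuous, square-integrable, and monotone near $\pm1$, so our Assumption 2 holds.

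Under $\mathrm P_1$, given the past, $Z_n$ is $\mathcal N(h_n,1)$, and a.s. $h_n\neq0$ and $j(Z_{n-1})\ne0$. The conditional second moment of $j(Z_n)$ is proportional to
$$\int z^2(1+z^2)^{-2}e^{h_nz}\,dz=\infty .$$
Hence $\mathrm E_1\Gamma_1^2=\infty$. As $\widetilde\Gamma_1$ takes finitely many values, $\mathrm E_1R_1^2=\infty$ for every $n\ge2$. Boundedness thus cannot be dropped from Corollary 3.1(c) in its application to $R_{i;\rm a}$ and $R_{i;\rm e}$.

## References

Blom, G. (1976). Some properties of incomplete U-statistics. *Biometrika* 63, 573–580.

Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge–Kantorovich depth, quantiles, ranks and signs. *Ann. Statist.* 45, 223–256.

Garel, B. and Hallin, M. (1995). Local asymptotic normality of multivariate ARMA processes with a linear trend. *Ann. Inst. Statist. Math.* 47, 551–579.

Hájek, J. (1961). Some extensions of the Wald–Wolfowitz–Noether theorem. *Ann. Math. Statist.* 32, 506–523.

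Hájek, J. and Šidák, Z. (1967). *Theory of Rank Tests*. Academic Press, New York.

Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matrán, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. *Ann. Statist.* 49, 1139–1165.

Hallin, M., Hlubinka, D., and Hudecová, Š. (2020). Efficient fully distribution-free center-outward rank tests for multiple-output regression and MANOVA. arXiv:2007.15496.

Hallin, M., Ingenbleek, J.-F., and Puri, M. L. (1985). Linear serial rank tests for randomness against ARMA alternatives. *Ann. Statist.* 13, 1156–1181.

Hallin, M., La Vecchia, D., and Liu, H. (2020). Rank-based testing for semiparametric VAR models: a measure transportation approach. arXiv:2011.06062. Journal version: *Bernoulli* 29 (2023).

Hallin, M., La Vecchia, D., and Liu, H. (2022). Center-outward R-estimation for semiparametric VARMA models. *J. Amer. Statist. Assoc.* 117, 925–938.

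Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19, 293–325.

Maurey, B. (1979). Construction de suites symétriques. *C. R. Acad. Sci. Paris* 288, 679–681.

McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. *Duke Math. J.* 80, 309–323.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics, 1989*, 148–188. Cambridge University Press.

Shi, H., Hallin, M., Drton, M., and Han, F. (2020). On universally consistent and fully distribution-free rank tests of vector independence. arXiv:2007.02186.
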